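\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HM{\mathcal{H}}
\def\diam{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{On the Hausdorff dimension of the Julia set of a transcendental H\'enon map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta\in\C\setminus\{0\}$ with $|\delta|\neq 1$ and let $3\leq d\leq 4$.
We construct a transcendental entire function $f$ such that the Julia set of the
H\'enon map $(z,w)\mapsto(f(z)-\delta w,z)$ has Hausdorff dimension~$d$.
For $d=3$ the packing dimension is also equal to~$3$.
As smaller values cannot occur, this determines the possible Hausdorff dimensions of
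Julia sets of transcendental H\'enon maps.
It is the counterpart in $\C^2$ of results of Bishop, Stallard and McMullen on entire
functions of one variable.
\end{abstract}

\section{Introduction}\label{intro}
A \emph{transcendental H\'enon map} is an automorphism of $\C^2$ of the form
\begin{equation}\label{henon}
F(z,w)=(f(z)-\delta w,z),
\end{equation}
where $f$ is a transcendental entire function and $\delta\in\C\setminus\{0\}$.
The number $\delta$ is the Jacobian determinant of~$F$.
The dynamics of these maps have been studied systematically by Arosio, Benini,
Forn{\ae}ss and Peters~\cite{ABFP1,ABFP2,ABFP3}.
Following them, we embed $\C^2$ into the projective plane $\PP^2$ by
$(z,w)\mapsto[z:w:1]$ and define the \emph{Fatou set} of $F$ as the largest open subset of
$\C^2$ on which the iterates $F^n$ are normal as maps into~$\PP^2$.
The remaining points of $\C^2$ form the \emph{Julia set} $J(F)$.
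It was shown in~\cite{ABFP2} that $J(F)$ is non-empty and perfect.

We write $\dim X$ for the Hausdorff dimension and $\dim_{\rm P}X$ for the packing dimension
of a set~$X$. In one variable it is known which values $\dim J(f)$ can take.
Baker~\cite{Baker1975} proved that the Julia set of a transcendental entire function $f$
contains a continuum, so that $1\leq\dim J(f)\leq 2$.
By a theorem of McMullen~\cite{McMullen}, the value $2$ is attained by all functions
$\lambda e^z$ with $\lambda\neq0$. Stallard~\cite{Stallard} showed that every number in $(1,2)$ occurs.
Baker's question whether the value $1$ is possible remained open until
Bishop~\cite{Bishop} constructed an example whose Julia set has Hausdorff and packing
dimension~$1$.

In two variables the dimension has been investigated mainly when the function $f$
in~\eqref{henon} is a polynomial. If such a map is hyperbolic, then the dimension of its
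forward Julia set is given by a Bowen type formula and lies strictly between $2$ and~$4$;
see Verjovsky and Wu~\cite{VW} and Wolf~\cite{Wolf1,Wolf2}.
Peters and Wold~\cite{PW} used sequences of automorphisms to obtain basins of attraction
whose boundaries have dimension $3$ or~$4$.
These results do not apply to the iteration of a transcendental H\'enon map, and we are not
aware of an earlier computation of $\dim J(F)$ for any such map.

This leads to the question which numbers occur as $\dim J(F)$ and, in particular, whether
Bishop's theorem has an analogue in~$\C^2$. Our main result answers it.

\begin{theorem}\label{thm1}
Let $\delta\in\C\setminus\{0\}$ with $|\delta|\neq1$ and let $d\in[3,4]$.
Then there exists a transcendental entire function $f$ such that the map $F$ given
by~\eqref{henon} satisfies
\[
\dim J(F)=d .
\]
If $d=3$, then we also have $\dim_{\rm P}J(F)=3$.
\end{theorem}

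The function $f$ is an explicit infinite product. It has order zero for every~$d$;
in fact, $\log M(r,f)=O((\log r)^2)$, where $M(r,f)$ is the maximum modulus.

The interval $[3,4]$ cannot be enlarged. If the Fatou set is disconnected, this is clear,
since then $J(F)$ separates~$\C^2$. In general it follows from a Harnack argument
in the spirit of~\cite{Baker1975}, which we include for completeness.

\begin{proposition}\label{prop1}
The Julia set of a transcendental H\'enon map has positive $3$-dimensional Hausdorff measure.
\end{proposition}

Our proof of Theorem~\ref{thm1} does not work if $|\delta|=1$, and we leave open whether the
conclusion holds in this case.

Like the functions of Baker~\cite{Baker1976}, Bishop~\cite{Bishop} and
Burkart~\cite{Burkart}, the function $f$ has its zeros on widely spaced circles.
Outside a set $E$ consisting of disks and thin annuli the points escape, and on $E$ the
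function is strongly expanding. Two further ingredients are needed.
First, the term $\delta w$ in~\eqref{henon} is not a small perturbation. An orbit may drop from
a large circle to a critical point of~$f$, and the term $\delta w$ then carries it back to the
previous scale. So the position of the critical values alone does not give expansion.
We arrange that multiplication by $\delta$ moves the unbounded part of $E$ off~$E$, which forces
such orbits into the Fatou set. This is where the hypothesis $|\delta|\neq1$ enters.
Second, we let the thin annuli branch, and the rate of branching determines the dimension.

For the upper bound we show that points of the Julia set have restricted itineraries and then
iterate a covering estimate. Arguments of this type were used for boundaries of attracting
basins in one variable by Bara\'nski, Karpi\'nska and Zdunik~\cite{BKZ} and by Bergweiler and
Ding~\cite{BD}.

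We collect some tools in \S\ref{prelim} and define $f$ in \S\ref{function}.
The itineraries are described in \S\ref{itin}.
The upper and lower bounds in Theorem~\ref{thm1} are proved in \S\ref{upper} and \S\ref{lower},
and Proposition~\ref{prop1} is proved in \S\ref{general}.

\section{Preliminaries}\label{prelim}
We denote by $\overline{D}(a,r)$ the closed disk of radius $r$ around $a\in\C$ and by $\HM^s$ the
$s$-dimensional Hausdorff measure. The orbit of a point $(z_0,z_{-1})\in\C^2$ is written as
$F^n(z_0,z_{-1})=(z_n,z_{n-1})$. Thus
\begin{equation}\label{rec}
z_{n+1}=f(z_n)-\delta z_{n-1}\quad\text{for}\ n\geq0 .
\end{equation}

Hausdorff and packing dimension are countably stable and are preserved by biholomorphic maps.
Moreover, $\dim X\leq\dim_{\rm P}X$, and for a bounded set the packing dimension does not exceed
the upper box dimension. We refer to~\cite{Mattila} for these facts and for the following
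inequality~\cite[Theorem~7.7]{Mattila}, in which $\int^*$ is the upper integral.

\begin{lemma}\label{la-slice}
Let $X\subset\R^4$, let $\Phi\colon X\to\R^3$ be Lipschitz and let $0\leq\beta\leq1$.
Then there exists $C>0$ such that
\[
\int^*_{\R^3}\HM^\beta(\Phi^{-1}(y))\,dy\leq C\,\HM^{3+\beta}(X).
\]
\end{lemma}

The next lemma is the usual cone condition for H\'enon maps.

\begin{lemma}\label{la-cone}
Let $d_{-1},\dots,d_n\geq0$ with $d_0\geq d_{-1}$, and let
$a_0,\dots,a_{n-1}\geq\max\{1,|\delta|\}$. Suppose that
$d_{k+1}\geq2a_kd_k-|\delta|d_{k-1}$ for $0\leq k<n$. Then $d_n\geq a_0\cdots a_{n-1}d_0$.
\end{lemma}
\begin{proof}
If $d_k\geq d_{k-1}$, then $d_{k+1}\geq a_kd_k\geq d_k$. The claim follows by induction.
\end{proof}

Finally, if $f$ is holomorphic on $\overline{D}(\zeta,r)$ and $|f'(z)-f'(\zeta)|\leq|f'(\zeta)|/2$
there, then integration along segments gives
\begin{equation}\label{lip}
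|f(z)-f(\tilde z)|\geq\tfrac12|f'(\zeta)|\,|z-\tilde z|
\quad\text{for}\ z,\tilde z\in\overline{D}(\zeta,r).
\end{equation}

\section{Construction of the function}\label{function}
Let $\delta$ and $d$ be as in Theorem~\ref{thm1}. We put $\sigma:=d-3$ and
\begin{equation}\label{const}
\eta:=\frac{|\log|\delta||}{5},\quad
\varepsilon:=1-e^{-\eta},\quad
b:=20\eta+\log\frac4\varepsilon .
\end{equation}
Thus $\eta>0$ and $|\delta|=e^{\pm5\eta}$.
Let $p$ be a large integer and put $L:=p\eta$.
Finitely many lower bounds for~$p$, all depending only on~$\delta$, will be imposed, often
tacitly. The letters $c,C,C_0,C_1$ stand for positive constants that depend only on~$\delta$, and not
on~$p$. By $o(1)$ we mean a term which tends to $0$ as $p\to\infty$, uniformly in all other
variables.

Let $m_j:=pj+1$ for $j\geq0$ and $N_j:=\lfloor j^\sigma\rfloor$ for $j\geq1$. Then
\begin{equation}\label{mN}
N_j\geq1\quad\text{and}\quad m_j/N_j\geq p .
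\end{equation}
Put $q_0:=1$ and $q_j:=q_{j-1}+N_j$, so that $q_{j-1}\geq j$.
We call $i$ a \emph{successor} of $j\geq1$ if $q_{j-1}<i\leq q_j$.
Each $j\geq1$ has $N_j$ successors, all larger than~$j$, and each $i\geq2$ is the successor of
exactly one~$j$.

We define real numbers $x_i$ and $y_i$ recursively. Let $x_0:=0$, $x_1:=L$, $y_1:=0$ and
\[
h_j(x):=L+x+p\sum_{k=1}^j(x-x_k)\quad\text{for}\ j\geq0 .
\]
This is an affine function of slope~$m_j$, and $x_1=h_0(y_1)$. If $i$ is a successor of~$j$, we put
\begin{equation}\label{xy}
y_i:=x_j+10\eta+\frac{i-q_{j-1}}{N_j}\,\eta
\quad\text{and}\quad
x_i:=h_j(y_i).
\end{equation}

\begin{lemma}\label{la-space}
We have $x_{i+1}-x_i\geq L$ for all $i\geq0$.
\end{lemma}
\begin{proof}
This is clear for $i=0$, and for $i=1$ since $x_2\geq L+y_2>L+x_1$.
We proceed by induction. Let $i\geq2$ be a successor of~$j$.
If $i+1$ is also a successor of~$j$, then $x_{i+1}-x_i=m_j\eta/N_j\geq L$ by~\eqref{mN}.
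Otherwise $i+1$ is a successor of $j+1$. Since $j<i$, the induction hypothesis gives
$y_{i+1}-y_i\geq L-\eta$. Hence
$x_{i+1}-x_i\geq h_j(y_{i+1})-h_j(y_i)\geq2(L-\eta)\geq L$.
\end{proof}

With $r_j:=e^{x_j}$ we define
\begin{equation}\label{deff}
f(z):=e^Lz\prod_{k=1}^\infty\left(1-\Bigl(\frac z{r_k}\Bigr)^p\right).
\end{equation}
By Lemma~\ref{la-space} this is a transcendental entire function, and
$\log M(r,f)=O((\log r)^2)$. Its modulus is described by the increasing function
\[
h(x):=L+x+p\sum_{k=1}^\infty\max\{x-x_k,0\}.
\]
We have $h=h_0$ on $(-\infty,x_1]$ and $h=h_j$ on $[x_j,x_{j+1}]$. In particular,
$h(y_i)=x_i$ for all $i\geq1$.

The plane is the union of $H_0:=\overline{D}(0,e^{x_1-\eta})$ and the annuli
\[
B_j:=\{z\colon|\log|z|-x_j|\leq\eta\},\quad
H_j:=\{z\colon x_j+\eta\leq\log|z|\leq x_{j+1}-\eta\},
\]
where $j\geq1$. Let $g_j(z):=(-1)^je^L(r_1\cdots r_j)^{-p}z^{m_j}$, so that
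$\log|g_j(z)|=h_j(\log|z|)$. For $z\in H_j$, Lemma~\ref{la-space} yields
\[
\sum_{k\leq j}\Bigl|\frac{r_k}z\Bigr|^p+\sum_{k>j}\Bigl|\frac z{r_k}\Bigr|^p
\leq\frac{2e^{-p\eta}}{1-e^{-pL}} ,
\]
and the right hand side is $o(1)$ even after multiplication by~$p$.
From~\eqref{deff} and its logarithmic derivative we thus obtain
\begin{equation}\label{estH}
f(z)=(1+o(1))g_j(z)\quad\text{and}\quad f'(z)=(1+o(1))g_j'(z)
\quad\text{for}\ z\in H_j .
\end{equation}
In the same way, the function $G_j(z):=f(z)/(1-(z/r_j)^p)$ satisfies
\begin{equation}\label{estB}
G_j(z)=(1+o(1))g_{j-1}(z)\quad\text{and}\quad\frac{zG_j'(z)}{G_j(z)}=m_{j-1}+o(1)
\quad\text{for}\ z\in B_j .
\end{equation}

We now define the set $E$ mentioned in the introduction. Let $E_0:=\overline{D}(0,e^{b+1})$.
For $j\geq1$ and each successor $i$ of $j$ let
\[
P_j:=\bigcup_{\zeta^p=r_j^p}\overline{D}\Bigl(\zeta,\frac{r_j}{100m_j}\Bigr)
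\quad\text{and}\quad
V_i:=\Bigl\{z\colon|\log|z|-y_i|\leq\frac{b+1}{m_j}\Bigr\}.
\]
Let $E_j$ be the union of $P_j$ and these $N_j$ annuli~$V_i$, and put $E:=\bigcup_{j\geq0}E_j$.
By~\eqref{mN} we may assume that
\begin{equation}\label{width}
\frac{b+1}{m_j}\leq\frac{\eta}{4N_j}\quad\text{for}\ j\geq1 .
\end{equation}
Then the $V_i$ are pairwise disjoint. For large $p$ we have $E_0\subset H_0$, $P_j\subset B_j$,
$V_i\subset H_j$ and
\begin{equation}\label{offset}
\log|z|-x_j\in[-\eta,\eta]\cup[9\eta,12\eta]\quad\text{for}\ z\in E_j\ \text{and}\ j\geq1 .
\end{equation}
So $E$ is closed, the $E_j$ are pairwise disjoint, and $|z|\leq e^{b+1}r_j$ on $E_j$ for all
$j\geq0$. If $i$ is a successor of $j$ and $z\in V_i$, then~\eqref{estH} gives
$|\log|f(z)|-x_i|\leq b+2$ and
\begin{equation}\label{derV}
c\,m_j\frac{r_i}{r_j}\leq|f'(z)|\leq C\,m_j\frac{r_i}{r_j}.
\end{equation}
We also need the larger set
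\[
A:=\overline{D}(0,e^{x_1+b})\cup\bigcup_{i\geq2}\{\zeta\colon|\log|\zeta|-x_i|\leq b\}.
\]

\begin{lemma}\label{la-out}
If $z\notin E$, then $f(z)\notin A$ and $|f(z)|\geq e^{b-\eta}|z|$. Moreover,
\begin{equation}\label{upB}
|f(z)|<e^{x_{i+1}-b}\quad\text{for}\ z\in B_j,\ \text{where}\ i=q_{j-1}.
\end{equation}
\end{lemma}
\begin{proof}
Put $x:=\log|z|$. Suppose first that $z\in H_j\setminus E$.
Then $\log|f(z)|=h(x)+o(1)$ and $h(x)\geq L+x$, which gives the lower bound for $|f(z)|$.
If $f(z)\in A$, then $h(x)\leq x_1+b+1$ or $|h(x)-h(y_i)|\leq b+1$ for some $i\geq2$.
As $h$ is increasing, this means that $z\in E_0$ or $z\in V_i$, a contradiction.

Now let $z\in B_j$ and $i=q_{j-1}$. Then $x_i=h_{j-1}(y_i)$ with $y_i\leq x_{j-1}+11\eta$, and
$y_{i+1}\geq x_j+10\eta$. By~\eqref{estB} we have
\[
\log|f(z)|\leq h(x)+\log3\leq x_{i+1}-9\eta m_j+\log3,
\]
which implies~\eqref{upB}. Suppose in addition that $z\notin P_j$.
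If $|1-v^p|\leq\gamma\leq1/2$, then $v$ has distance at most $4\gamma/p$ from a $p$-th root of
unity. Therefore
\[
\Bigl|1-\Bigl(\frac z{r_j}\Bigr)^p\Bigr|\geq\frac{p}{400m_j}\geq\frac1{800m_{j-1}} .
\]
Since $h_{j-1}(x)-x_i=m_{j-1}(x-y_i)\geq m_{j-1}(L-12\eta)$, we deduce from~\eqref{estB} that
\[
|f(z)|\geq\frac{\exp(m_{j-1}(L-12\eta))}{1600\,m_{j-1}}\,r_i>e^{x_i+b}.
\]
Together with~\eqref{upB} this shows that $f(z)\notin A$. As $i\geq j$, it also gives
$|f(z)|\geq e^br_j\geq e^{b-\eta}|z|$.
\end{proof}

Next we divide $E$ into pieces on which $f$ is injective and expanding. These pieces are called
\emph{cells}, and a cell $Q\subset E_j$ is said to have \emph{level} $l(Q):=j$.
Each cell has a \emph{center}~$\zeta$ and a \emph{target} $t(Q)\in\N$. There are three types.
\begin{itemize}
\item[(i)] The disk $E_0$, with center $0$ and target~$1$.
\item[(ii)] The $p$ disks forming $P_j$, with their usual centers and target $q_{j-1}$.
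\item[(iii)] For each successor $i$ of $j$ we cover $V_i$ by at most $Cm_j$ sets of the form
$V_i\cap\overline{D}(\zeta,|\zeta|/(100m_j))$ with $\zeta\in V_i$. They have center $\zeta$ and
target~$i$.
\end{itemize}
Note that $t(Q)\geq l(Q)$, with strict inequality for types (i) and (iii). We put
\[
a(Q):=\frac{|f'(\zeta)|}4\quad\text{and}\quad
\tau(Q):=\frac{r_{t(Q)}}{a(Q)\,r_{l(Q)}} .
\]

\begin{lemma}\label{la-cell}
Let $Q$ be a cell. Then $a(Q)\geq\max\{1,|\delta|\}$, and for $z,\tilde z\in Q$ we have
\begin{equation}\label{cell}
|f(z)|\leq e^{x_{t(Q)+1}-b}\quad\text{and}\quad|f(z)-f(\tilde z)|\geq2a(Q)|z-\tilde z| .
\end{equation}
Moreover, $\tau(Q)$ is at most $4$, $8e^{-L/2}/p$ or $C/m_{l(Q)}$ according as $Q$ is of type
\textup{(i)}, \textup{(ii)} or \textup{(iii)}.
\end{lemma}
\begin{proof}
For type (ii) the first inequality in~\eqref{cell} follows from~\eqref{upB}. For the other types it holds
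because $\log|f|\leq x_{t(Q)}+b+2$ on~$Q$.

By~\eqref{lip}, the second inequality follows if $|f'(z)/f'(\zeta)-1|\leq1/2$ on the disk
defining~$Q$. For types (i) and (iii) this is a consequence of~\eqref{estH}, since in case (iii) the
disk lies in $H_j$ and $|(z/\zeta)^{m_j-1}-1|\leq e^{1/100}-1$ there.
For type (ii) we put $u:=(z/r_j)^p$ and write
\[
f'(z)=-\frac{pG_j(z)}z\left(u-\frac{zG_j'(z)}{G_j(z)}\cdot\frac{1-u}p\right).
\]
Here $|1-u|\leq p/(50m_j)$. By~\eqref{estB}, the last factor differs from $1$ by at most $1/25$,
and the quotient of $G_j(z)/z$ and $G_j(\zeta)/\zeta$ differs from $1$ by at most $1/50$.
This gives the required estimate.

For type (i) we have $a(Q)=e^L/4$ and $\tau(Q)=4$. For type (iii) the claims about $a(Q)$ and
$\tau(Q)$ follow from~\eqref{derV}. For type (ii), with $i=q_{j-1}$, we have
$h(x_j)\geq x_i+L-11\eta\geq x_i+L/2$ and thus
\[
|f'(\zeta)|=\frac{p|G_j(\zeta)|}{r_j}\geq\frac p2\,e^{L/2}\,\frac{r_i}{r_j}.
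\]
The remaining claims follow from this.
\end{proof}

\section{A trapping region and itineraries}\label{itin}
From now until the end of \S\ref{lower}, $F$ is the H\'enon map defined by the
function~\eqref{deff}. The following lemma deals with the two cases where one of the terms on the
right hand side of~\eqref{rec} dominates.

\begin{lemma}\label{la-dom}
Let $\zeta,w\in\C$. Then $\zeta-\delta w\notin E$ in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] $\zeta\notin A$ and $|\delta w|\leq|\zeta|/2$;
\item[\textup{(b)}] $w\in E\setminus E_0$ and $|\zeta|\leq\varepsilon|\delta w|$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a) the moduli of $\zeta$ and $\zeta-\delta w$ differ at most by the factor~$2$.
The claim follows from~\eqref{offset}, since $12\eta+\log2<b$ and $2e^{b+1}\leq e^{x_1+b}$.

In case (b) let $w\in E_j$. By the choice of $\varepsilon$ we have
$|\log|\zeta-\delta w|-\log|\delta w||\leq\eta$. Since $\log|\delta|=\pm5\eta$, we deduce
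from~\eqref{offset} that
\[
\log|\zeta-\delta w|-x_j\in[-7\eta,-3\eta]\cup[3\eta,8\eta]\cup[13\eta,18\eta].
\]
Thus $\zeta-\delta w\notin E_j$. For large $L$ this point is not in any other $E_k$ either.
\end{proof}

We consider the open set
\[
T:=\{(z,w)\in\C^2\colon z\notin E,\ |w|<e^{6\eta}|z|\}.
\]

\begin{lemma}\label{la-trap}
We have $F(T)\subset T$, and $T$ is contained in the Fatou set.
\end{lemma}
\begin{proof}
Let $(z_0,z_{-1})\in T$. Lemma~\ref{la-out} yields that $f(z_0)\notin A$ and
\[
|\delta z_{-1}|\leq e^{11\eta}|z_0|\leq e^{12\eta-b}|f(z_0)|\leq\tfrac12|f(z_0)| .
\]
So $z_1\notin E$ by Lemma~\ref{la-dom}(a), and $|z_1|\geq|f(z_0)|/2\geq2|z_0|$.
Hence $F(T)\subset T$. In the affine coordinates $(1/z,w/z)$ of $\PP^2$ the set $T$ is bounded.
Montel's theorem now shows that the iterates are normal in~$T$.
\end{proof}

\begin{lemma}\label{la-stay}
If $(z_0,z_{-1})\in J(F)$, then $z_n\in E$ for all large~$n$.
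\end{lemma}
\begin{proof}
By Lemma~\ref{la-trap} the orbit never enters~$T$. Thus, for $n\geq0$,
\begin{equation}\label{drop}
z_n\notin E\quad\text{implies that}\quad|z_n|\leq e^{-6\eta}|z_{n-1}| .
\end{equation}
As $E$ contains a neighborhood of~$0$, it follows that $z_n\in E$ for some $n\geq0$.
It remains to exclude that $z_{n-1}\in E$ and $z_n\notin E$ for some $n\geq1$.

Suppose that this happens. By~\eqref{drop} we have $|z_{n-1}|>|z_n|>e^{b+1}$, so that
$z_{n-1}\in E_j$ with $j\geq1$. Hence
\[
|\log|\delta z_{n-1}|-x_j|\leq17\eta,\quad\text{while}\quad|\log|f(z_n)|-x_j|>b
\]
by Lemma~\ref{la-out}. In view of~\eqref{const} we thus have
$|\delta z_{n-1}|\leq|f(z_n)|/2$ or $|f(z_n)|\leq\varepsilon|\delta z_{n-1}|$.
In both cases Lemma~\ref{la-dom} gives $z_{n+1}\notin E$, and in both cases
\[
|z_{n+1}|\geq e^{-\eta}|\delta z_{n-1}|\geq e^{-6\eta}|z_{n-1}|\geq|z_n| .
\]
This contradicts~\eqref{drop}, with $n$ replaced by $n+1$.
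\end{proof}

So the orbit of a point of $J(F)$ is eventually described by a sequence of cells.
The next lemma restricts these itineraries.

\begin{lemma}\label{la-adm}
Suppose that $z_{n-1}\in E$, that $z_n$ lies in the cell $Q$ and that $z_{n+1}\in E_k$.
Then $k\leq t(Q)$.
\end{lemma}
\begin{proof}
Assume that $k>t(Q)$. Then~\eqref{cell} and~\eqref{offset} give
$|f(z_n)|\leq e^{x_k-b}\leq e^{\eta-b}|z_{n+1}|$. Hence $|\delta z_{n-1}|\geq|z_{n+1}|/2$.
This implies that $z_{n-1}\notin E_0$ and that
$|f(z_n)|\leq2e^{\eta-b}|\delta z_{n-1}|\leq\varepsilon|\delta z_{n-1}|$.
Lemma~\ref{la-dom}(b) yields $z_{n+1}\notin E$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm1}: Upper bound}\label{upper}
There is nothing to prove for $d=4$. So let $\sigma<1$ and fix $s$ with $1+\sigma<s\leq2$.
For integers $j_0\geq0$ and $R\geq1$ let $X=X(j_0,R)$ be the set of all $(z_0,z_{-1})$ such that
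$z_0\in E_{j_0}$, $|z_{-1}|\leq R$ and $z_n\in E$ for all $n\geq-1$.
By Lemma~\ref{la-stay}, $J(F)$ is covered by the countably many sets $F^{-n}(X(j_0,R))$.
It is therefore enough to estimate the dimension of~$X$.

A sequence $\omega=(Q_0,\dots,Q_{n-1})$ of cells is called \emph{admissible} if $l(Q_0)=j_0$ and
$l(Q_{k+1})\leq t(Q_k)$ for $0\leq k<n-1$. Let $W_n$ be the finite set of admissible sequences of
length~$n$. For $\omega\in W_n$ we put $t(\omega):=t(Q_{n-1})$,
\[
\rho(\omega):=\frac{r_{t(\omega)}}{a(Q_0)\cdots a(Q_{n-1})}
\]
and
\[
X_\omega:=\{(z_0,z_{-1})\in X\colon z_k\in Q_k\ \text{for}\ 0\leq k<n\}.
\]
Lemma~\ref{la-adm} shows that $X=\bigcup_{\omega\in W_n}X_\omega$ for every~$n$.

\begin{lemma}\label{la-cov}
Let $\omega\in W_n$ and $\rho(\omega)\leq\lambda\leq1$. Then $X_\omega$ can be covered by at most
$CR^2\lambda^{-2}$ sets of diameter at most $C\lambda$.
\end{lemma}
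\begin{proof}
Consider two points of~$X_\omega$, with orbits $(z_k)$ and $(\tilde z_k)$, and put
$d_k:=|z_k-\tilde z_k|$. By~\eqref{rec} and~\eqref{cell} we have
$d_{k+1}\geq2a(Q_k)d_k-|\delta|d_{k-1}$ for $0\leq k<n$.
Lemma~\ref{la-adm} gives $d_n\leq2e^{b+1}r_{t(\omega)}$. It now follows from Lemma~\ref{la-cone} that
\[
d_0\leq\max\{d_{-1},\,2e^{b+1}\rho(\omega)\}.
\]
Cover $\overline{D}(0,R)$ by at most $CR^2\lambda^{-2}$ sets of diameter at most~$\lambda$.
The points of $X_\omega$ whose second coordinate lies in one given set of this covering form a set of
diameter at most~$C\lambda$.
\end{proof}

\begin{lemma}\label{la-sum}
There exists $K>0$, depending on $s$ and $j_0$, such that
\[
\sum_{\omega\in W_n}\rho(\omega)^s\leq K\,4^{-n}\quad\text{for all}\ n\in\N .
\]
\end{lemma}
\begin{proof}
For $j\geq1$ there are at most $Cm_jN_j$ cells of type (iii) and level~$j$.
By Lemma~\ref{la-cell}, the sum of $\tau(Q)^s$ over these cells is at most
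$C_0\,j^{1+\sigma-s}$, where $C_0\geq16$ depends only on~$\delta$.
Put $\theta:=1/(16C_0)$. We may assume that $p$ was chosen so large that
\begin{equation}\label{plarge}
e^{-L}\leq\frac\theta2\quad\text{and}\quad8e^{-L/2}\leq\frac1{16}.
\end{equation}
These conditions do not involve~$s$. Choose $k_0\in\N$ with $C_0k_0^{1+\sigma-s}\leq1/16$ and define
$\psi(j):=\theta^{\min\{j,k_0\}}$. We claim that
\begin{equation}\label{step1}
\sum_{l(Q)=j}\tau(Q)^s\psi(t(Q))\leq\tfrac18\psi(j)\quad\text{for}\ j\geq0 .
\end{equation}
The function $\psi$ is non-increasing. By Lemma~\ref{la-cell} and~\eqref{plarge}, the cells of type
(ii) thus contribute at most $\psi(j)/16$. For the other cells we have $t(Q)>j$.
If $j<k_0$, then $\psi(t(Q))\leq\theta\psi(j)$, so that they contribute at most
$C_0\theta\psi(j)=\psi(j)/16$. If $j\geq k_0$, the same bound follows from the choice of~$k_0$.
This proves~\eqref{step1}. Next, Lemma~\ref{la-space} and~\eqref{plarge} yield
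\begin{equation}\label{step2}
\sum_{j=0}^i\Bigl(\frac{r_j}{r_i}\Bigr)^s\psi(j)
\leq\psi(i)\sum_{j=0}^i\Bigl(\frac{e^{-L}}\theta\Bigr)^{i-j}\leq2\psi(i).
\end{equation}

Put $S_n:=\sum_{\omega\in W_n}\rho(\omega)^s\psi(t(\omega))$. By~\eqref{step1} we have
$S_1\leq r_{j_0}^s/8$. The elements of $W_{n+1}$ are the sequences $(\omega,Q)$ with
$\omega\in W_n$ and $l(Q)\leq t(\omega)$, and
\[
\rho(\omega,Q)=\rho(\omega)\,\frac{r_{l(Q)}}{r_{t(\omega)}}\,\tau(Q).
\]
Summing first over the cells of a given level and then over the levels, we obtain
$S_{n+1}\leq S_n/4$ from~\eqref{step1} and~\eqref{step2}. Since $\psi\geq\theta^{k_0}$, the conclusion
holds with $K:=\theta^{-k_0}r_{j_0}^s$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm1}]
By Lemma~\ref{la-sum}, $\rho(\omega)$ tends to $0$ as $n\to\infty$, uniformly for $\omega\in W_n$.
For large $n$ we apply Lemma~\ref{la-cov} with $\lambda=\rho(\omega)$ to each $\omega\in W_n$.
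This gives a covering of $X$ by sets $U$ of uniformly small diameter such that
\[
\sum_U(\diam U)^{s+2}\leq CR^2\sum_{\omega\in W_n}\rho(\omega)^s\leq CR^2K\,4^{-n}.
\]
Thus $\HM^{s+2}(X)=0$. Letting $s\to1+\sigma$ we obtain $\dim J(F)\leq3+\sigma=d$.

Suppose now that $\sigma=0$, and let $\lambda$ be small. By Lemma~\ref{la-sum} there are
$O(\lambda^{-s})$ admissible sequences $\omega$ with $\rho(\omega)>\lambda$, and their lengths are
$O(\log(1/\lambda))$. Since $N_j=1$ for all~$j$, we have $t(Q)\leq l(Q)+1$ for every cell and hence
$t(\omega)\leq j_0+n$ for $\omega\in W_n$. The number of cells of level at most $k$ is $O(k^2)$.
So each of these sequences has $O(\log^2(1/\lambda))$ admissible extensions by one cell.

Given a point of~$X$, choose cells $Q_k$ with $z_k\in Q_k$ and take the shortest sequence
$\omega=(Q_0,\dots,Q_{n-1})$ with $\rho(\omega)\leq\lambda$. It has length $1$ or is one of the
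extensions just counted. By Lemma~\ref{la-cov} we can thus cover $X$ by
$O(\lambda^{-s-2}\log^2(1/\lambda))$ sets of diameter at most~$C\lambda$.
Hence the upper box dimension of $X$ is at most $s+2$. Letting $s\to1$ we conclude that
$\dim_{\rm P}J(F)\leq3$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}: Lower bound}\label{lower}
Let $\Sigma$ be the set of all sequences $(j_n)_{n\geq0}$ such that $j_0=1$ and $j_{n+1}$ is a
successor of $j_n$ for all~$n$. Fix $\alpha\in[-1,1]$ and $w\in\overline{D}(0,1)$. We consider the
orbits with $z_{-1}=w$ and with $z_0$ in the segment
\[
\Gamma:=\{e^{x+i\alpha}\colon x_1+9\eta\leq x\leq x_1+12\eta\}.
\]
Let $Y=Y(\alpha,w)$ be the set of all $z_0\in\Gamma$ for which there exists $(j_n)\in\Sigma$ with
\begin{equation}\label{climb}
z_n\in V_{j_{n+1}}\subset E_{j_n}\quad\text{for all}\ n\geq0 .
\end{equation}
The sequence $(j_n)$ is uniquely determined by $z_0$, and we denote it by $\pi(z_0)$.

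\begin{lemma}\label{la-onto}
The map $\pi\colon Y\to\Sigma$ is surjective.
\end{lemma}
\begin{proof}
Let $(j_n)\in\Sigma$. We construct compact segments
$\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ such that on $\Gamma_n$ we have $z_k\in V_{j_{k+1}}$
for $0\leq k<n$, and $|z_n|$ takes every value in $[e^{9\eta}r_{j_n},e^{12\eta}r_{j_n}]$.
Suppose that $\Gamma_n$ has been found and put $i:=j_{n+1}$. There is a subsegment
$\Gamma_{n+1}$ which is mapped by $z_0\mapsto z_n$ to a curve in $V_i$ joining the two boundary
circles. At its endpoints we have $\log|f(z_n)|=x_i\pm(b+1)+o(1)$ by~\eqref{estH}. Moreover,
\[
|\delta z_{n-1}|\leq e^{17\eta}r_{j_n}\leq e^{17\eta-L}r_i=o(1)\,r_i .
\]
Thus $|z_{n+1}|\leq r_i$ at one endpoint and $|z_{n+1}|\geq e^br_i\geq e^{12\eta}r_i$ at the other.
This completes the induction. Any point of $\bigcap_n\Gamma_n$ satisfies~\eqref{climb}.
\end{proof}

\begin{lemma}\label{la-julia}
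If $z_0\in Y$, then $(z_0,w)\in J(F)$.
\end{lemma}
\begin{proof}
Let $(j_n)=\pi(z_0)$ and let $Z_n(\zeta)$ be the first coordinate of $F^n(\zeta,w)$, with
$Z_{-1}(\zeta):=w$. Then
$Z_{n+1}'(z_0)=f'(z_n)Z_n'(z_0)-\delta Z_{n-1}'(z_0)$.
We apply Lemma~\ref{la-cone} with $d_k=|Z_k'(z_0)|$ and $a_k=|f'(z_k)|/2$. By~\eqref{derV} this gives
\begin{equation}\label{blow}
\frac{|Z_n'(z_0)|}{r_{j_n}}\geq\frac1{r_1}\prod_{k=0}^{n-1}\frac{c\,m_{j_k}}2\to\infty
\quad\text{as}\ n\to\infty .
\end{equation}
If $i$ is a successor of~$j$, then $x_i-x_j\geq h(x_j)-x_j\geq p(x_j-x_1)$.
Hence $z_{n-1}/z_n\to0$, and $F^n(z_0,w)\to[1:0:0]$.

Suppose that $(z_0,w)$ is in the Fatou set. By equicontinuity there is a disk $\Delta$ around $z_0$ on
which $|Z_n|>(1+|\delta|)|Z_{n-1}|$ for all large~$n$. For these $n$ the function $Z_n$ has no zeros
in~$\Delta$. It also omits the value $r_{j_n}$. Indeed, $f(r_{j_n})=0$, so at a point where this value
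is taken we would have $|Z_{n+1}|=|\delta Z_{n-1}|<|Z_n|$.
Thus the functions $Z_n/r_{j_n}$ omit $0$ and $1$ in~$\Delta$, and they are bounded at~$z_0$.
By Montel's theorem their derivatives at $z_0$ are bounded, contradicting~\eqref{blow}.
\end{proof}

\begin{lemma}\label{la-frost}
If $0<\beta<\sigma$, then $\HM^\beta(Y)>0$.
\end{lemma}
\begin{proof}
Two points $z,\tilde z$ of a round annulus can be joined inside the annulus by a curve of length at
most $3|z-\tilde z|$. By~\eqref{derV} there is thus a constant $C_1\geq\max\{1,|\delta|\}$ such that
\begin{equation}\label{lipV}
|f(z)-f(\tilde z)|\leq C_1m_j\frac{r_i}{r_j}|z-\tilde z|\quad\text{for}\ z,\tilde z\in V_i ,
\end{equation}
whenever $i$ is a successor of~$j$.

Let $z_0,\tilde z_0\in Y$ be such that $\pi(z_0)$ and $\pi(\tilde z_0)$ both begin with
$j_0,\dots,j_n$, while their next entries differ by $\nu\geq1$.
Using~\eqref{rec}, \eqref{lipV} and $z_{-1}=\tilde z_{-1}$, we find by induction that
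\[
|z_n-\tilde z_n|\leq|z_0-\tilde z_0|\,\frac{r_{j_n}}{r_1}\prod_{k=0}^{n-1}(2C_1m_{j_k}).
\]
On the other hand, \eqref{xy} and~\eqref{width} show that $\log|z_n|$ and $\log|\tilde z_n|$ differ by
at least $\eta\nu/(2N_{j_n})$. As both moduli exceed $r_{j_n}$, it follows that
\begin{equation}\label{sep}
\frac\nu{N_{j_n}}\leq\frac2{\eta r_1}\,|z_0-\tilde z_0|\prod_{k=0}^{n-1}(2C_1m_{j_k}).
\end{equation}

Let $\mu$ be the probability measure on $\Sigma$ which gives the sequences beginning with
$j_0,\dots,j_n$ the mass $\prod_{k<n}N_{j_k}^{-1}$. Since $\sigma>0$, it has no atoms.
Let $U\subset Y$ be such that $\pi(U)$ has more than one element. Let $j_0,\dots,j_n$ be the longest
common beginning of the sequences in $\pi(U)$, and let $\nu$ be the largest difference of their next
entries. Then $1\leq\nu<N_{j_n}$. By~\eqref{sep}, the outer measure of $\pi(U)$ is at most
\[
\frac{\nu+1}{N_{j_n}}\prod_{k=0}^{n-1}\frac1{N_{j_k}}
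\leq2\Bigl(\frac\nu{N_{j_n}}\Bigr)^\beta\prod_{k=0}^{n-1}\frac1{N_{j_k}}
\leq2\Bigl(\frac{2\diam U}{\eta r_1}\Bigr)^\beta\,
\prod_{k=0}^{n-1}\frac{(2C_1m_{j_k})^\beta}{N_{j_k}} .
\]
Since $\beta<\sigma$, we have $(2C_1m_j)^\beta\leq N_j$ for all large~$j$. As the $j_k$ are distinct, the
last product is bounded by a constant independent of~$U$. So there exists $K>0$ such that
$\pi(U)$ has outer measure at most $K(\diam U)^\beta$ for every $U\subset Y$.
By Lemma~\ref{la-onto}, every countable covering of $Y$ thus satisfies
$\sum(\diam U)^\beta\geq1/K$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm1}]
Let $\beta=0$ if $\sigma=0$ and let $0<\beta<\sigma$ otherwise.
Lemmas~\ref{la-onto} and~\ref{la-frost} show that $\HM^\beta(Y(\alpha,w))>0$ for all
$\alpha\in[-1,1]$ and $w\in\overline{D}(0,1)$. The map $\Phi(z,w):=(\arg z,w)$ is Lipschitz on
\[
\{(z,w)\in J(F)\colon|z|\geq r_1,\ |\arg z|\leq1\}.
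\]
By Lemma~\ref{la-julia}, its fiber over $(\alpha,w)$ contains $Y(\alpha,w)\times\{w\}$.
Lemma~\ref{la-slice} now gives $\HM^{3+\beta}(J(F))>0$. Hence $\dim J(F)\geq3+\sigma=d$.
\end{proof}

\section{Proof of Proposition~\ref{prop1}}\label{general}
In this section $F$ is an arbitrary transcendental H\'enon map. The following lemma is obtained by
Eremenko's construction of escaping points~\cite{Eremenko}. The existence of escaping points for
H\'enon maps was proved in~\cite{ABFP2}. We give the argument since we need the rate of growth.

\begin{lemma}\label{la-fast}
For every $w_0\in\C$ there exist $R>0$ and a sequence $(R_n)$ tending to $\infty$ such that
$\log R_{n+1}/\log R_n\to\infty$ and
\[
\max_{|z|\leq R}\|F^n(z,w_0)\|\geq R_n\quad\text{for all}\ n .
\]
Here $\|\cdot\|$ is the maximum norm.
\end{lemma}
\begin{proof}
Choose $\xi_r$ with $|\xi_r|=r$ and $|f(\xi_r)|=M(r,f)$, and let $\nu(r)$ be the central index of~$f$.
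Wiman--Valiron theory~\cite{Hayman} says that $\nu(r)\to\infty$ and that
\begin{equation}\label{wv}
f\bigl(\xi_re^{t/\nu(r)}\bigr)\sim e^tf(\xi_r)\quad\text{uniformly for}\ |t|<10
\end{equation}
as $r\to\infty$ outside a set of finite logarithmic measure. Put
$\Delta_r:=\{\xi_re^{t/\nu(r)}\colon|t|<10\}$. Starting with a large $R_0\geq|w_0|$, we choose
non-exceptional radii $R_n$ with $M(R_n,f)\leq R_{n+1}\leq2M(R_n,f)$.
As $f$ is transcendental, $\log R_{n+1}/\log R_n\to\infty$.

We claim that $F^n(\Delta_{R_0}\times\{w_0\})$ contains the graph of a holomorphic function
$\varphi_n\colon\Delta_{R_n}\to\overline{D}(0,R_n)$. This holds for $n=0$. Suppose it holds for
some~$n$, and put $r:=R_n$ and $g:=f-\delta\varphi_n$. Since $r/M(r,f)\to0$ as $r\to\infty$,
it follows from~\eqref{wv} that a branch of
\[
t\mapsto\log\frac{g(\xi_re^{t/\nu(r)})}{f(\xi_r)}
\]
differs from $t$ by less than $1$ for $|t|<10$, provided $R_0$ is large. By Rouch\'e's theorem this
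function has a holomorphic inverse branch on the disk $\{|t|<5\}$.
A branch of $\log(z/f(\xi_r))$ maps $\Delta_{R_{n+1}}$ into that disk. Thus $g$ has an inverse branch
$\varphi_{n+1}\colon\Delta_{R_{n+1}}\to\Delta_{R_n}$. Its graph is contained in the image of the graph
of~$\varphi_n$, and $|\varphi_{n+1}|\leq2R_n\leq R_{n+1}$. This proves the claim, and the lemma follows
with $R:=2R_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Suppose that $\HM^3(J(F))=0$. A closed set with this property does not separate $\R^4$, so the Fatou
set $\Omega$ is connected. We apply Lemma~\ref{la-slice} with $\beta=0$ to the map
$(z,w)\mapsto(|z|,w)$. It yields a point $w_0\in\C$ such that the circle
$\gamma_r:=\{(z,w_0)\colon|z|=r\}$ lies in $\Omega$ for almost every~$r$.

Put $u_n:=\log(2+\|F^n\|)$. By equicontinuity, each point of $\Omega$ is the center of a ball $B$ such
that for every $n$ one of the following holds: either $\|F^n\|\leq20$ on~$B$, or one of the two
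coordinates $g$ of $F^n$ satisfies $|g|\geq2$ and $\|F^n\|\leq2|g|$ on~$B$.
In the second case $u_n$ is comparable to the positive harmonic function $\log|g|$.
By Harnack's inequality and the connectedness of~$\Omega$, for every compact set $S\subset\Omega$ there
thus exists $\Lambda(S)\geq1$ such that
\begin{equation}\label{harnack}
u_n(P)\leq\Lambda(S)\,u_n(\tilde P)\quad\text{for}\ P,\tilde P\in S\ \text{and}\ n\geq0 .
\end{equation}
Fix $P\in\Omega$. Then $F(P)\in\Omega$, and with $\Lambda:=\Lambda(\{P,F(P)\})$ we obtain
$u_{n+1}(P)=u_n(F(P))\leq\Lambda u_n(P)$. Hence $u_n(P)=O(\Lambda^n)$.

Let $R$ and $(R_n)$ be as in Lemma~\ref{la-fast} and choose $r>R$ with $\gamma_r\subset\Omega$.
By~\eqref{harnack} we have $u_n=O(\Lambda^n)$ uniformly on~$\gamma_r$.
The maximum principle gives $\log R_n=O(\Lambda^n)$. This is impossible, since
$\log R_{n+1}/\log R_n\to\infty$.
\end{proof}

\end{document}
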